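\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Selection of action-minimizing measures]{A short proof of the selection of action-minimizing measures by Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Statement of results}

Fix $\omega\in\R^d$ and a function $V$ of class $C^2$ on $\T^d=\R^d/\Z^d$, and put
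\[
\LL(x,v)=\tfrac12|v|^2-V(x)-\langle\omega,v\rangle .
\]
This Lagrangian has an Euler--Lagrange flow $\phi$ and, for each inverse temperature $\beta>0$, a Gibbs measure on paths. Anantharaman \cite{A1,A2} proved that, as $\beta\to\infty$, the Gibbs measures can accumulate only at those action-minimizing measures which maximize
\[
P(\mu)=h_\phi(\mu)-\tfrac12\chi(\mu),\qquad
\chi(\mu)=\int\sum_{i=1}^d\lambda_i^+\,d\mu .
\]
Here $h_\phi$ is the metric entropy and the $\lambda_i^+\ge0$ are the $d$ largest Lyapunov exponents.

We give a short proof of her theorem, which treats continuous and discrete time together. Of the three assumptions (A1)--(A3) of \cite{A1}, the first two are not needed. The third is relaxed to a condition (G), stated in paragraph 1.2. In terms of eigenfunctions the result reads as follows.

\begin{theo}\label{t:eig}
Let $\psi_\beta$ and $\psi^*_\beta$ be the positive eigenfunctions on $\T^d$ of
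\[
\mathcal H_\beta=\frac1{2\beta}(\nabla+\beta\omega)^2+\beta V
\]
and of its adjoint, normalized by $\int\psi_\beta\psi_\beta^*=1$. Every weak limit of $\psi_\beta\psi_\beta^*\,dx$ as $\beta\to\infty$ is the projection of a unique action-minimizing measure $\mu_\infty$, and is therefore carried by the Mather set. If {\rm(G)} holds, then $\mu_\infty$ maximizes $P$ among action-minimizing measures.
\end{theo}

Condition (G) is automatic for $\omega=0$. We thus obtain \cite[Corollary 1.1.2]{A1} without assuming that the wells are non-degenerate.

\begin{coro}\label{c:wells}
Let $W\in C^2(\T^d)$, and let $\varphi_\hbar$ be the $L^2$-normalized ground state of $-\frac{\hbar^2}2\Delta+W$. Every weak limit of $\varphi_\hbar^2\,dx$ as $\hbar\to0$ is carried by those global minima of $W$ at which $\tr\sqrt{W''}$ is smallest.
\end{coro}

The intermediate step is an estimate for the kernel $K_T$ of $e^{T\mathcal H_\beta}$. Let $A_T$ be the least action in time $T$. Near the endpoints of a trajectory of the Mather set, and for large $\beta$, we show in Proposition \ref{p:kernel} that
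\[
K_T(x,y)=T^{O(1)}\,\beta^{d/2}\,e^{-\beta A_T(x,y)}\,\|\wedge^dD\phi^T\|^{-1/2}.
\]
We use this estimate twice on the principal eigenvalue. Summing it over disjoint tubes bounds the eigenvalue from below by $P(\mu)$, for every minimizing $\mu$. Inserting it in Jensen's inequality bounds the eigenvalue from above by $P(\mu_\infty)$.

\subsection{More details}\leavevmode

\medskip
{\bf Deterministic dynamics.}
Paths take their values in $\R^d$ and are considered up to translation by $\Z^d$. In continuous time the action is $\A(\gamma_{|[s,t]})=\int_s^t\LL(\gamma,\dot\gamma)$, and the trajectories are the solutions of $\ddot\gamma=-V'(\gamma)$. In discrete time all times are integers, $\dot\gamma_j$ stands for $\gamma_{j+1}-\gamma_j$, the action is $\sum_{s\le j<t}\LL(\gamma_j,\dot\gamma_j)$, and the trajectories are the solutions of $\gamma_{j+1}-2\gamma_j+\gamma_{j-1}=-V'(\gamma_j)$. In both models we write $\phi^t(\gamma_0,\dot\gamma_0)=(\gamma_t,\dot\gamma_t)$ for the dynamics on $\T^d\times\R^d$, and $A_t(x,y)$ for the least action of a path going from $x$ to $y$ in time $t$.

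Let $-c$ be the infimum of $\int\LL\,d\mu$ over the $\phi$-invariant probability measures. A measure attaining it is called \emph{action-minimizing}. The Mather set is the closure of the union of the supports of these measures, or its projection to $\T^d$. We use two basic facts of Aubry--Mather theory (\cite{Mat,Fa}; see \cite{GT} for discrete time). Minimizing measures exist, and there is a continuous function $u$ on $\T^d$ such that
\begin{equation}\label{e:S}
S_t(x,y):=A_t(x,y)+u(x)-u(y)+ct\ \ge\ 0\qquad\text{for all }x,y\in\R^d,\ t>0 .
\end{equation}
Any such $u$ is called a \emph{subsolution}. The function $S_t$ is denoted $h_t$ in \cite{A1}.

\medskip
{\bf Stochastic dynamics.}
We define a semigroup of kernels $K_t$ on $\R^d\times\R^d$, depending on $\beta$. In discrete time it is generated by $K_1(x,y)=(\beta/2\pi)^{d/2}e^{-\beta\LL(x,y-x)}$. In continuous time $K_t$ is the Feynman--Kac kernel of $e^{t\mathcal H_\beta}$:
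\[
K_t(x,y)=\Big(\frac\beta{2\pi t}\Big)^{d/2}
e^{-\beta\frac{|y-x|^2}{2t}+\beta\langle\omega,y-x\rangle}\;
\E\exp\Big(\beta\int_0^tV\big(\ell_s+\beta^{-1/2}b_s\big)\,ds\Big).
\]
Here $\ell$ is the affine path from $x$ to $y$, and $b$ is a standard Brownian bridge vanishing at times $0$ and $t$.

In both models, $K_t$ and its transpose have positive continuous periodic eigenfunctions $\psi_\beta$ and $\psi_\beta^*$, with eigenvalue $e^{t\lambda_\beta}$. We normalize $\rho_\beta=\psi_\beta\psi^*_\beta$ to be a probability density on $\T^d$. As in \cite[\S1.2]{A1}, the Gibbs measure $\mu_\beta$ is the stationary Markov law with one-time density $\rho_\beta$ and transition densities
\[
p_t(x,y)=e^{-t\lambda_\beta}K_t(x,y)\,\psi_\beta(y)/\psi_\beta(x).
\]

\medskip
{\bf The limit $\beta\to\infty$.}
Convergence of measures on paths means weak convergence of all finite-dimensional marginals, on the spaces $(\R^d)^l/\Z^d$. Our only assumption is the following.

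\medskip
{\bf (G)} There are a subsolution $u$ and numbers $B(T)\ge1$, with $\log B(T)=o(T)$, such that for each large integer $T$ and all sufficiently large $\beta$, either
\begin{equation}\label{e:G1}
\beta^d\int_{(\R^d)^2/\Z^d}e^{-\beta S_T(x,y)}\,dx\,dy\le B(T)
\end{equation}
or
\begin{equation}\label{e:G2}
\beta^{d/2}\sup_x\int_{\R^d}e^{-\beta S_T(x,y)}\,dy\le B(T).
\end{equation}

The main theorem contains \cite[Lemma 1.2.2 and Theorem 1.2.3]{A1}.

\begin{theo}\label{t:main}
The following holds in continuous and in discrete time.

{\rm(a)} Every sequence $\beta_k\to\infty$ has a subsequence along which $\mu_\beta$ converges. Every limit $\mu_\infty$ is carried by trajectories, and is thereby identified with a $\phi$-invariant measure on $\T^d\times\R^d$. This measure is action-minimizing.

{\rm(b)} Assume {\rm(G)}. For every limit $\mu_\infty$ and every action-minimizing $\mu$,
\[
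h_\phi(\mu)-\tfrac12\chi(\mu)\ \le\ h_\phi(\mu_\infty)-\tfrac12\chi(\mu_\infty).
\]
Moreover $\lambda_\beta=\beta c+P(\mu_\infty)+o(1)$ as $\beta\to\infty$.
\end{theo}

\begin{rem}
Inequality \eqref{e:G1} is the one which ends assumption (A3) of \cite{A1}, and which is used in the proof given there. It is introduced there as a rewording of the bound $\mathrm{Leb}\{S_T\le\varepsilon\}\le B(T)\varepsilon^{d/2}$, although the exponent which matches \eqref{e:G1} is $d$. We take (A3) to include \eqref{e:G1}, as that paper does. Our comparisons of assumptions refer to \cite{A1}, not to the later journal version \cite{A2}.
\end{rem}

\begin{rem}
The proof also shows that $h_\phi(\mu_\infty)=0$ under (G), hence already under (A3). The bound $\liminf(\lambda_\beta-\beta c)\ge P(\mu)$, entropy included, requires no assumption.
\end{rem}

\medskip
{\bf Earlier work.}
The only proof of the general theorem known to us is Anantharaman's. We keep from it the normalization by a subsolution, the use of Laplace's method on a time interval of fixed length, and the role of the constants $B(T)$. We use none of its lemmas. Large deviations, the symbolic coding of paths and the Laplace estimates uniform in time are no longer needed. Neither are Laplace's method on Wiener space and the infinite determinants of \cite[Theorem 1.1.3]{A1}, because continuous time is handled by a subdivision of step $1/T$.

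Several ingredients are classical. The link between Hessian determinants and Lyapunov exponents goes back to Thouless \cite{Th}, and the identity \eqref{e:det} below is also in \cite{A1}. Related formulas in terms of Green bundles are due to Freire--Ma\~n\'e \cite{FM} and Arnaud \cite{Arn}. Truncated Jacobi fields are used by Bialy and MacKay \cite{BM} to exclude conjugate points, and Lemma \ref{l:det} makes that argument quantitative. Lemma \ref{l:jensen} is the easy half of the Donsker--Varadhan formula \cite{DV}. Kifer \cite{Ki} related principal eigenvalues to topological pressure for small random perturbations of hyperbolic systems.

For non-degenerate wells, Corollary \ref{c:wells} belongs to the harmonic approximation \cite{Si}, and degenerate wells were studied by Yu \cite{Yu}. The related question of the convergence of $\beta^{-1}\log\psi_\beta$ is treated in \cite{AIPS} and, more recently, in \cite{LTY,MNT}.

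\section{Proof of the results}

Fix a subsolution $u$; for part (b), take the one given by (G). The letter $C$ and the symbols $O(\cdot)$ involve constants depending only on $d,V,\omega,u$, unless a further dependence is indicated. For an integer $T$ put
\[
J_T(z)=\|\wedge^dD\phi^T(z)\|,
\]
the product of the $d$ largest singular values of $D\phi^T(z)$. We use two theorems of ergodic theory.

\emph{Oseledets' theorem} (see \cite{Ru}). For a compactly supported invariant measure $\mu$, one has $\frac1T\log J_T\to\sum_i\lambda_i^+$ almost everywhere. These functions are uniformly bounded on the support, so
\begin{equation}\label{e:osel}
\frac1T\int\log J_T\,d\mu\longrightarrow\chi(\mu).
\end{equation}

\emph{The variational principle} (\cite[Theorem 9.10]{Wa}). Let $\sigma$ be a continuous map of a compact metric space, and $f$ a continuous function. A set $\Gamma$ is $(k,\delta)$-separated if any two of its points have $j$-th iterates more than $\delta$ apart, for some $0\le j<k$. Then, for every invariant probability measure $\mu$,
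\begin{equation}\label{e:vp}
h_\sigma(\mu)+\int f\,d\mu\ \le\ \lim_{\delta\to0}\ \limsup_{k\to\infty}\ \frac1k\log\sup_\Gamma\sum_{z\in\Gamma}e^{\sum_{j<k}f(\sigma^jz)},
\end{equation}
where $\Gamma$ ranges over the $(k,\delta)$-separated sets.

\subsection{Null paths and short steps}

The \emph{reduced action} of $\gamma_{|[s,t]}$ is
\[
\A(\gamma_{|[s,t]})+u(\gamma_s)-u(\gamma_t)+c(t-s).
\]
It is additive and nonnegative, and its minimum with fixed endpoints is $S_{t-s}$. Since $V$ and $u$ are bounded,
\begin{equation}\label{e:coer}
S_t(x,y)=\frac{|y-x|^2}{2t}-\langle\omega,y-x\rangle+O(1+t)\ \ge\ |y-x|-C(1+t).
\end{equation}

Call a path $\xi$, defined for all times, \emph{null} if its reduced action vanishes on every interval. Such a path minimizes the action between any two of its points, so it is a trajectory. The set $\NN\subset\T^d\times\R^d$ of initial conditions of null paths is closed and invariant. It is compact, because $|\xi_1-\xi_0|$ is bounded by \eqref{e:coer} and accelerations are bounded.

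For an invariant measure $\mu$, the mean reduced action on $[0,1]$ is $\int\LL\,d\mu+c$. Hence \emph{$\mu$ is minimizing if and only if it is carried by $\NN$.}

\emph{Two null paths which agree at time $0$ are equal.} Indeed, the past of the first followed by the future of the second is null. It is therefore a trajectory, and it agrees with each of the two on a half-line. (This is the easy part of Mather's graph theorem.) So the projection to $\T^d$ is a homeomorphism of $\NN$ onto its image. We regard $\NN$ as a compact subset of $\T^d$, and write $\xi^z$ for the null path through $z$.

From now on we multiply $K_t(x,y)$ by $e^{-\beta(u(x)-u(y)+ct)}$, $\psi_\beta$ by $e^{-\beta u}$, and $\psi^*_\beta$ by $e^{\beta u}$, keeping the same names. This leaves $\rho_\beta$ and $p_t$ unchanged, and replaces $\lambda_\beta$ by
\[
\Lambda_\beta=\lambda_\beta-\beta c .
\]

A \emph{short step} is $\tau=1$ in discrete time. In continuous time it is any $\tau\in(0,\tau_0]$, where $\tau_0\le1$ is a small constant depending on $V$. Put $\theta=0$ in discrete time and $\theta=\tau^2$ in continuous time.

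\begin{lem}\label{l:short}
Let $\tau$ be a short step.

{\rm(i)} The map $(\gamma_0,\dot\gamma_0)\mapsto(\gamma_0,\gamma_\tau)$, for $\gamma$ a trajectory, is a $C^1$ diffeomorphism of $\R^{2d}$. Its differential and the inverse of its differential are $O(1/\tau)$.

{\rm(ii)} The function $A_\tau$ is $C^2$, with $\tau D^2A_\tau=O(1)$ and $\tau\partial_1\partial_2A_\tau=-I+O(\theta)$. The sequences $(\gamma_{j\tau})_{j\in\Z}$, for $\gamma$ a trajectory, are the critical points of the formal sum $\sum_jA_\tau(w_j,w_{j+1})$.

{\rm(iii)} Uniformly in $x,y$ and $\beta$,
\[
K_\tau(x,y)=(\beta/2\pi\tau)^{d/2}\,e^{-\beta S_\tau(x,y)+O(\theta)}.
\]
\end{lem}

\begin{proof}
In discrete time $A_1(x,y)=\LL(x,y-x)$, and all is immediate. In continuous time let $\kappa=\max\|V''\|$, and assume $\kappa\tau_0^2\le\frac12$. By Poincar\'e's inequality, the action is strictly convex on the paths from $x$ to $y$ in time $\tau$. So exactly one trajectory $\gamma$ joins these points, and it is the minimizer.

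A solution of $\ddot Y=-V''(\gamma)Y$ on $[0,\tau]$ satisfies
\[
|\dot Y_s-(Y_\tau-Y_0)/\tau|\le\kappa\tau\max|Y|.
\]
Integrating gives $\max|Y|\le2(|Y_0|+|Y_\tau|)$, and hence
\[
\dot Y_s=(Y_\tau-Y_0)/\tau+O\big(\tau(|Y_0|+|Y_\tau|)\big).
\]
This proves (i), by the inverse function theorem. It also proves (ii), since $\partial_1A_\tau=\omega-\dot\gamma_0$ and $\partial_2A_\tau=\dot\gamma_\tau-\omega$.

For (iii), translate the bridge in the definition of $K_\tau$ by $\beta^{1/2}(\gamma-\ell)$. The Cameron--Martin formula and the equation $\ddot\gamma=-V'(\gamma)$ show that $K_\tau(x,y)$ equals $(\beta/2\pi\tau)^{d/2}e^{-\beta S_\tau(x,y)}$ times
\[
\E\exp\Big(\beta\int_0^\tau\big[V(\gamma_s+\beta^{-1/2}b_s)-V(\gamma_s)-\beta^{-1/2}V'(\gamma_s)\cdot b_s\big]\,ds\Big).
\]
The exponent is at most $\frac\kappa2\int_0^\tau|b_s|^2ds$ in absolute value. By Brownian scaling, this bound has the law of $\tau^2X$, where $X$ is a fixed variable with a finite exponential moment. So the expectation is $e^{O(\tau^2)}$ if $\tau_0$ is small.
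\end{proof}

\subsection{The kernel near a null path}

Let $T$ be a large integer. Take $\tau=1$ in discrete time and $\tau=1/T$ in continuous time, and put $n=T/\tau$. In both cases $n\theta\le1$, so $n$ errors of size $O(\theta)$ add up to $O(1)$.

Fix $z\in\NN$, and write $\xi=\xi^z$. Let $\bH$ be $\tau$ times the Hessian of $\sum_jA_\tau(w_j,w_{j+1})$ at the sequence $(\xi_{j\tau})_{j\in\Z}$. By Lemma \ref{l:short},
\[
(\bH Y)_j=Q_{j-1}^{\top}Y_{j-1}+D_jY_j+Q_jY_{j+1},\qquad Q_j=-I+O(\theta),\quad D_j=O(1).
\]
Since $\xi$ is minimizing, $0\le\bH\le C$ as an operator on $\ell^2(\Z,\R^d)$. Let $H$ be its principal submatrix with block indices $1,\dots,n-1$.

\begin{lem}\label{l:det}
The matrix $H$ is positive definite, and
\[
\log\det H=\log J_T(z)+O(\log T).
\]
\end{lem}

\begin{proof}
Let $Y$ be a Jacobi field, that is, any sequence with $\bH Y=0$. Let $k\ge1$, and let $\tilde Y$ be equal to $Y$ on $\{0,\dots,k\}$ and to $0$ elsewhere. Then $(\bH\tilde Y)_j$ vanishes for $0<j<k$. It equals $-Q_{-1}^\top Y_{-1}$ for $j=0$, and $-Q_kY_{k+1}$ for $j=k$. Since $\bH^2\le C\bH$,
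\[
\|\bH\tilde Y\|^2\le C\langle\bH\tilde Y,\tilde Y\rangle\le C\|\bH\tilde Y\|\,(|Y_0|+|Y_k|).
\]
So $Y_{-1}$ and $Y_{k+1}$ are $O(|Y_0|+|Y_k|)$. With the equation $(\bH Y)_0=0$, this gives
\begin{equation}\label{e:jac}
|Y_1|+|Y_{k+1}|\le C(|Y_0|+|Y_k|).
\end{equation}

Let $(U_j)$ be the matrix-valued Jacobi field with $U_0=0$ and $U_1=I$. By \eqref{e:jac}, $U_k$ is invertible and $\|U_k^{-1}\|\le C$ for all $k\ge1$. Let $\bU$ be the block upper triangular matrix whose $k$-th column is $(U_1,\dots,U_k,0,\dots,0)$, for $1\le k\le n-1$. Then $H\bU$ is block lower triangular, with diagonal blocks $-Q_kU_{k+1}$. Taking determinants,
\begin{equation}\label{e:det}
\det H=\det U_n\prod_{k=1}^{n-1}\det(-Q_k)=e^{O(1)}\det U_n .
\end{equation}
In particular the nonnegative matrix $H$ is invertible.

As $U_n$ is invertible, the Jacobi fields are parametrized by $(Y_0,Y_n)$. We can write
\[
Y_1=aY_0+U_n^{-1}Y_n,\qquad Y_{n+1}=a'Y_0+a''Y_n,
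\]
and the matrices $a,a',a''$ are $O(1)$ by \eqref{e:jac}. The map $(Y_0,Y_1)\mapsto(Y_n,Y_{n+1})$ is therefore
\[
\Phi=\begin{pmatrix}I&0\\a''&I\end{pmatrix}
\begin{pmatrix}0&U_n\\a'&0\end{pmatrix}
\begin{pmatrix}I&0\\-a&I\end{pmatrix}.
\]
The outer factors and their inverses are $O(1)$. The singular values of the middle factor are those of $U_n$, which are at least $1/C$, and those of $a'$, which are at most $C$. Hence $\|\wedge^d\Phi\|=e^{O(1)}|\det U_n|$.

Finally, $\Phi$ is $D\phi^T(z)$ written in the coordinates $(\gamma_0,\gamma_\tau)$. By Lemma \ref{l:short}(i), this change of coordinates alters $\log\|\wedge^d\Phi\|$ by $O(\log T)$.
\end{proof}

Let $f_T$ be a continuous function on $\T^d$ which equals $-\frac12\log J_T$ on $\NN$, and put
\[
R_\beta(x,y)=\log K_T(x,y)+\beta S_T(x,y)-\tfrac d2\log\beta .
\]

\begin{prop}\label{p:kernel}
The compact set $\{(\xi_0,\xi_T):\xi\text{ null}\}$ has an open neighbourhood $\Omega_T$ in $(\R^d)^2/\Z^d$ such that, for all $\beta$ beyond a threshold depending on $T$,
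\begin{align}
|R_\beta(x,y)-f_T(x)|&\le C\log T&&\text{on }\Omega_T,\label{e:near}\\
R_\beta(x,y)&\le C_T\log\beta+S_T(x,y)&&\text{everywhere.}\label{e:far}
\end{align}
\end{prop}

\begin{proof}
For $w=(w_1,\dots,w_{n-1})$, put $F_{x,y}(w)=\sum_{j=0}^{n-1}S_\tau(w_j,w_{j+1})$, where $w_0=x$ and $w_n=y$. The interior values of $u$ cancel, so this function is $C^2$ in $w$. Its minimum is $S_T(x,y)$. By Lemma \ref{l:short}(iii),
\[
K_T(x,y)=e^{O(1)}\Big(\frac\beta{2\pi\tau}\Big)^{nd/2}\int e^{-\beta F_{x,y}(w)}\,dw .
\]
We have $\beta F_{x,y}\ge(\beta-1)S_T(x,y)+F_{x,y}$. Also $\int e^{-F_{x,y}}dw\le C_T$, by \eqref{e:coer} and $S_\tau\ge0$. This proves \eqref{e:far}.

Now fix a null path $\xi$. For $(x,y)=(\xi_0,\xi_T)$, the only minimizer of $F_{x,y}$ is $(\xi_{j\tau})_j$. Indeed, any minimizer can be inserted into $\xi$, and this produces a null path through $\xi_0$. The Hessian at this minimizer is $H/\tau$, which is positive definite by Lemma \ref{l:det}.

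For $(x,y)$ near $(\xi_0,\xi_T)$, choose a minimizer $\bar w$ of $F_{x,y}$. It tends to $(\xi_{j\tau})_j$ as $(x,y)\to(\xi_0,\xi_T)$. Moreover
\[
F_{x,y}(w)-S_T(x,y)\ge\eta\,|w-\bar w|^2\qquad\text{for all }w,
\]
with $\eta>0$ independent of $(x,y)$. This follows from Taylor's formula near $\bar w$, from the quadratic growth in \eqref{e:coer} for large $w$, and from compactness in between. Substitute $w=\bar w+(\tau/\beta)^{1/2}v$. Dominated convergence gives
\[
\Big(\frac\beta{2\pi\tau}\Big)^{(n-1)d/2}\int e^{-\beta(F_{x,y}(w)-S_T(x,y))}\,dw\ \longrightarrow\ (\det H)^{-1/2}
\]
as $(x,y,\beta)\to(\xi_0,\xi_T,\infty)$. By Lemma \ref{l:det}, \eqref{e:near} thus holds near $(\xi_0,\xi_T)$ for large $\beta$. A finite covering completes the proof.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{p:lower}
Every action-minimizing measure $\mu$ satisfies
\[
\liminf_{\beta\to\infty}\Lambda_\beta\ge P(\mu).
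\]
\end{prop}

\begin{proof}
Keep $T,\tau,n$ as above, and put $r=(\tau/\beta)^{1/2}$. Let $z\in\NN$ and $\xi=\xi^z$. Consider the sum of the $S_\tau$ along the chain
\[
\xi_{-\tau},\ x,\ \xi_\tau,\ \dots,\ \xi_{T-\tau},\ y,\ \xi_{T+\tau}.
\]
It is at least $S_T(x,y)$. As a function of $(x,y)$ it is $C^2$, because $u(x)$ and $u(y)$ cancel. It is nonnegative, it vanishes at $(\xi_0,\xi_T)$, and its Hessian is $O(1/\tau)$. Hence $\beta S_T(x,y)\le C$ when $|x-\xi_0|<r$ and $|y-\xi_T|<r$. For such $x,y$, \eqref{e:near} gives
\begin{equation}\label{e:tube}
r^dK_T(x,y)\ge T^{-C}e^{f_T(z)},
\end{equation}
as soon as $\beta$ is large, uniformly in $z$.

Fix $\delta\in(0,1)$, and take $\beta$ so large that also $2r<\delta$. Let $\Gamma\subset\NN$ be $(k,\delta)$-separated for $\phi^T$ and the distance of $\T^d$. The tubes
\[
\{(x_0,\dots,x_k):\ |x_j-\xi^z_{jT}|<r\text{ for all }j\},\qquad z\in\Gamma,
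\]
are embedded and pairwise disjoint in $(\R^d)^{k+1}/\Z^d$. The eigenfunction equation and \eqref{e:tube} therefore give
\begin{align*}
\frac{\max\psi_\beta}{\min\psi_\beta}\,e^{kT\Lambda_\beta}
&\ge\int_{(\R^d)^{k+1}/\Z^d}\ \prod_{j<k}K_T(x_j,x_{j+1})\,dx_0\cdots dx_k\\
&\ge r^d\,T^{-C(k+1)}\sum_{z\in\Gamma}e^{\sum_{j<k}f_T(\phi^{jT}z)} .
\end{align*}
Take the supremum over $\Gamma$, take logarithms and divide by $k$. Let $k\to\infty$, then $\beta\to\infty$, then $\delta\to0$. By \eqref{e:vp}, applied to $\phi^T$ on $\NN$,
\[
T\liminf_{\beta\to\infty}\Lambda_\beta\ge T\,h_\phi(\mu)-\frac12\int\log J_T\,d\mu-C\log T .
\]
Divide by $T$ and use \eqref{e:osel}.
\end{proof}

\subsection{Concentration and the upper bound}

Write $\E_\beta$ for the expectation under $\mu_\beta$. For fixed $\beta$ and $t$, the kernel $K_t$ lies between two constant multiples of a Gaussian kernel, so all the expectations below are finite.

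\begin{lem}\label{l:jensen}
Let $M>0$ be a function on $(\R^d)^2/\Z^d$ such that $\log M$ is continuous with at most quadratic growth in $y-x$. Let $g>0$ be continuous on $\T^d$. Then
\[
t\Lambda_\beta\le\E_\beta\log\frac{K_t}{M}(\gamma_0,\gamma_t)
+\log\int_{(\R^d)^2/\Z^d}\rho_\beta(x)M(x,y)\frac{g(y)}{g(x)}\,dx\,dy .
\]
\end{lem}

\begin{proof}
Put $X=\dfrac{M(\gamma_0,\gamma_t)\,g(\gamma_t)}{p_t(\gamma_0,\gamma_t)\,g(\gamma_0)}$. The integral in the statement is $\E_\beta X$. By stationarity, $g$ and $\psi_\beta$ cancel from $\E_\beta\log X$, which equals $t\Lambda_\beta-\E_\beta\log(K_t/M)$. Now use $\E_\beta\log X\le\log\E_\beta X$.
\end{proof}

\begin{lem}\label{l:conc}
{\rm(i)} For each short step $\tau$ and all large $\beta$,
\[
\E_\beta S_\tau(\gamma_0,\gamma_\tau)\le C_\tau\,\beta^{-1}\log\beta .
\]

{\rm(ii)} Let $I$ be a finite set of times, and let $\Omega\subset(\R^d)^I/\Z^d$ be an open set containing $\xi_{|I}$ for every null path $\xi$. Then, for large $\beta$,
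\[
\mu_\beta(\gamma_{|I}\notin\Omega)\le C_{I,\Omega}\,\beta^{-1}\log\beta .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{l:jensen} with $t=\tau$, $M=e^{-S_\tau}$ and $g=1$. By Lemma \ref{l:short}(iii) and \eqref{e:coer},
\[
\tau\Lambda_\beta\le\tfrac d2\log\beta-(\beta-1)\,\E_\beta S_\tau(\gamma_0,\gamma_\tau)+C_\tau .
\]
Since $\Lambda_\beta$ is bounded below for large $\beta$ by Proposition \ref{p:lower}, this proves (i).

For (ii), include $I$ in a subdivision $(t_j)_{j\in\Z}$ of the whole time axis into short steps, and put
\[
\Sigma_m(\gamma)=\sum_{|j|\le m}S_{t_{j+1}-t_j}(\gamma_{t_j},\gamma_{t_{j+1}}).
\]
We claim that for some $m$, the inequality $\Sigma_m(\gamma)\le1/m$ implies $\gamma_{|I}\in\Omega$. If not, take a counterexample for each $m$, with $\gamma_{t_0}\in[0,1]^d$. By \eqref{e:coer}, a subsequence converges at every time $t_j$. In the limit every term of every $\Sigma_m$ vanishes, and the restriction to $I$ lies outside $\Omega$. Joining consecutive points by minimizers yields a null path, which is a contradiction. Now (ii) follows from (i), stationarity and Markov's inequality.
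\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(a)}]
Given $\beta_k\to\infty$, pass to a subsequence along which $\rho_{\beta_k}dx$ converges weakly to a measure $\nu$ on $\T^d$. By Lemma \ref{l:conc}(ii) with $I=\{0\}$, $\nu$ is carried by $\NN$.

Let $I\ni0$ be finite, and let $\Psi$ be bounded and continuous on $(\R^d)^I/\Z^d$. Extend $z\mapsto\Psi(\xi^z_{|I})$ from $\NN$ to a continuous function $\tilde\Psi$ on $\T^d$. By Lemma \ref{l:conc}(ii), $\Psi(\gamma_{|I})-\tilde\Psi(\gamma_0)$ tends to $0$ in probability. Therefore
\[
\E_{\beta_k}\Psi(\gamma_{|I})\longrightarrow\int\Psi(\xi^z_{|I})\,d\nu(z).
\]
So $\mu_{\beta_k}$ converges to the law of $\xi^z$, where $z$ has law $\nu$. Stationarity passes to the limit. Hence $\nu$ is an invariant measure on $\NN$, and is thus action-minimizing. Every limit of Gibbs measures arises in this way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(b)}]
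Let $\mu_{\beta_k}\to\mu_\infty$, and fix a large integer $T$. Apply Lemma \ref{l:jensen} with $t=T$ and $M=\beta^{d/2}e^{-\beta S_T}$, so that $\log(K_T/M)=R_\beta$.

If \eqref{e:G2} holds, take $g=1$; the integral in the lemma is then at most $B(T)$. If \eqref{e:G1} holds, take $g=\sqrt{\rho_\beta}$. By the Cauchy--Schwarz inequality, the square of the integral is then at most
\[
\Big(\beta^d\int e^{-\beta S_T}\,dx\,dy\Big)\Big(\int\rho_\beta(x)\rho_\beta(y)\,e^{-\beta S_T}\,dx\,dy\Big)\le B(T)\cdot CT^d .
\]
Indeed, $S_T\ge\max(0,|y-x|-CT)$ gives $\sum_{m\in\Z^d}e^{-\beta S_T(x,y+m)}\le CT^d$ for $\beta\ge1$. In both cases, for large $\beta$,
\[
T\Lambda_\beta\le\E_\beta R_\beta(\gamma_0,\gamma_T)+\log B(T)+C\log T .
\]

By Proposition \ref{p:kernel},
\[
\E_\beta R_\beta\le\int f_T\,\rho_\beta\,dx+C\log T
+C_T\,\mu_\beta\big((\gamma_0,\gamma_T)\notin\Omega_T\big)\log\beta+\E_\beta S_T(\gamma_0,\gamma_T).
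\]
The last two terms tend to $0$ by Lemma \ref{l:conc}, since $\E_\beta S_T\le n\,\E_\beta S_\tau$. Hence
\[
T\limsup_k\Lambda_{\beta_k}\le-\frac12\int\log J_T\,d\mu_\infty+\log B(T)+C\log T .
\]
Divide by $T$ and let $T\to\infty$. With \eqref{e:osel} and Proposition \ref{p:lower}, we obtain, for every minimizing $\mu$,
\[
P(\mu)\le\liminf_k\Lambda_{\beta_k}\le\limsup_k\Lambda_{\beta_k}\le-\tfrac12\chi(\mu_\infty)\le P(\mu_\infty).
\]
This is the desired inequality.

Taking $\mu=\mu_\infty$ shows that $h_\phi(\mu_\infty)=0$, and that $\Lambda_{\beta_k}$ tends to $P(\mu_\infty)$, the maximum of $P$ over minimizing measures. This limit does not depend on the sequence. By (a), the whole family $\Lambda_\beta$ converges to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eig} and Corollary \ref{c:wells}]
The proof of (a) shows that $\mu_{\beta_k}$ converges as soon as $\rho_{\beta_k}dx$ does. A minimizing measure is determined by its projection, because $\NN$ projects injectively. So Theorem \ref{t:eig} follows from Theorem \ref{t:main}.

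For the corollary, take $\omega=0$, $V=-W$ and $\beta=1/\hbar$, so that $\rho_\beta=\varphi_\hbar^2$. Then $c=\max V$, the function $u=0$ is a subsolution, and $S_T(x,y)\ge|y-x|^2/2T$. Thus \eqref{e:G2} holds with $B(T)=(2\pi T)^{d/2}$. The null paths are the constant paths at the global minima of $W$. Every probability measure $\mu$ on these equilibria is minimizing and has zero entropy. The linearized equation there is $\ddot Y=W''Y$, so $P(\mu)=-\frac12\int\tr\sqrt{W''}\,d\mu$. A maximizer of $P$ is therefore carried by the minima at which $\tr\sqrt{W''}$ is smallest.
\end{proof}

\end{document}
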